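\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ol}{\overline}
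\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\pun}{\ell\text{-pun}}

\title{Good reduction on Shimura varieties via Hecke translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Bakker and Tsimerman: a Shimura variety has an integral model whose integral points away from $\ell$ are exactly the points where the canonical $\ell$-adic local system is potentially unramified. As a consequence, there is a model in which all CM points are integral. A single alteration over $\Z[1/\ell]$ solves the problem on a dense open subset, the Hecke translates of that subset cover the variety, and one blowup glues the solutions.
\end{abstract}

\section{Introduction}

By the criterion of N\'eron, Ogg and Shafarevich \cite{ST}, an abelian variety over a $p$-adic field has potentially good reduction exactly when inertia acts on its $\ell$-adic Tate module through a finite group, where $\ell\neq p$. Bakker and Tsimerman \cite{BT} found an analogue for arbitrary Shimura varieties, where no family of abelian varieties need be available. The purpose of this note is to give a simpler proof of their results, the first of which concerns CM points. An \emph{integral model} is a reduced, separated, flat scheme of finite type with the given generic fiber.

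\begin{thm}[\cite{BT}]\label{CM}
Every Shimura variety $S=S_K(G,X)$, with reflex field $E$, has an integral model $\cS$ over $\cO_E$ such that $\cS(\ol\Z)$ contains all the CM points of $S$.
\end{thm}

This answered a question of Pila, Shankar and Tsimerman, who had proved it after inverting finitely many primes \cite[Theorem 4.1]{PST}.

Theorem \ref{CM} is deduced from the following criterion. Fix a prime $\ell$ and a faithful $\Q$-representation $V$ of $G^{\ad}$, and write $V_\ell$ for the associated $\ell$-adic local system. For a finite place $v\nmid\ell$ of $E$, let $S_v^{\pun}$ be the set of $x\in S(\ol E_v)$ such that inertia acts on $V_{\ell,x}$ through a finite group.

\begin{thm}[\cite{BT}]\label{main}
The Shimura variety $S$ has a normal quasiprojective integral model $\cS$ over $\cO_E$ such that
\[
\cS(\cO_{\ol E_v})=S_v^{\pun}\qquad\text{for all finite places } v\nmid\ell .
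\]
If the monodromy of $V_\ell$ is torsion-free, then $V_\ell$ extends to this model.
\end{thm}

For Shimura varieties of pre-abelian type, a rigid analytic locus of potentially good reduction was constructed earlier by Imai and Mieda \cite{IM}.

The main difficulty in Theorem \ref{main} is that an alteration only gives control over a dense open subset of $S$. In \cite{BT} this is overcome one bad prime at a time. Several refined alterations \cite{BS} are chosen so that their \'etale loci cover, and the resulting models are patched using tubes in the Berkovich space, compactified by Nagata's theorem, and descended from the completion. The good primes are handled by a separate argument.

We work over $\Z[1/\ell]$ throughout and use none of these tools. We ask for a projective model in which every potentially unramified point reduces into an open set with finite local monodromy. The existence of such a model makes sense for any open subset of $S$, and the proof has three steps.
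\begin{itemize}
\item Existence is Zariski local: to glue, blow up a sum of ideals (Lemma \ref{glue}).
\item It holds on a dense open subset: take one ordinary alteration, and then the graph of finitely many monomials (Proposition \ref{generic}).
\item At a deeper level, the Hecke translates of this subset cover everything (Proposition \ref{hecke}).
\end{itemize}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{main} asks nothing about points at places above $\ell$, and our model has empty fibers there. Already for modular curves this is forced if $V_\ell$ is to extend, since its stalks have nonzero Hodge--Tate weights.
\item It is remarked in \cite{BT} that their method also applies to non-extendable local systems on other varieties. Our third step is special to Shimura varieties, so we do not reprove that remark.
\end{enumerate}
\end{remark}

\subsection{Attribution}
The plan of altering, making a monomial modification, and dividing an equivariant model by a finite group comes from \cite{BT}, as does the use of two primes to deduce Theorem \ref{CM}. Monomial modifications were used in this way over $\bC$ in \cite{BBT} and \cite[Proposition 3.5]{Bru}; Lemma \ref{kummer} replaces their subdivision of fans. The use of one CM point in Lemma \ref{fiber} follows \cite[\S3]{BT}; compare \cite[\S4]{PST} and \cite[Proposition 4.1]{LZ}. Blowing up a sum of ideals is a classical device \cite[\S5.1]{RG}, and so is the density of Hecke orbits \cite[\S13]{Milne}. What is new here is the local formulation that allows these two devices to be applied. No result of \cite{BT} is assumed.

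\section{Background}

A \emph{variety} is a smooth quasiprojective $\Q$-scheme, not necessarily connected. A \emph{compactification} of a variety $U$ is a normal scheme $\cX$, flat and projective over $\Z[1/\ell]$, which contains $U$ as a dense open subset of $\cX_\Q$. One exists: normalize the closure of $U$ in a projective space. If $U$ is an $E$-scheme, then $\cX$ is an $\cO_E$-scheme by normality.

A \emph{local point} of $U$ is a point $Q\in U(F)$, where $F$ is a finite extension of $\Q_p$ for some $p\neq\ell$. It extends uniquely to a map $\Spec\cO_F\to\cX$, and the image of the closed point is its \emph{reduction}. A \emph{local system} is a lisse $\Q_\ell$-sheaf. Its pullbacks are denoted by the same letter.

\subsection{Local monodromy}

Let $\cL$ be a local system on $U$, and let $\cX$ be a compactification. A \emph{germ} is a morphism $\Spec R\to\cX$, where $R$ is a strictly henselian normal noetherian local domain, whose generic point lands where $\cL$ is defined. Its \emph{center} is the image of the closed point. Its \emph{monodromy} is the image of the absolute Galois group of $\Frac R$ acting on the stalk of $\cL$. We need two kinds of germs.
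\begin{itemize}
\item A local point $Q\in U(F)$ gives a germ with $R=\cO_F^{\sh}$, centered at the reduction of $Q$. Its monodromy is the image of inertia, and $Q$ is \emph{potentially unramified} if this is finite.
\item A point $x\in\cX$ gives a germ with $R=\cO_{\cX,x}^{\sh}$. We denote its monodromy by $M_x$.
\end{itemize}
Let $\cX^\circ$ be the interior of the set $\{x\in\cX: M_x\text{ is finite}\}$. It does not change if $U$ is replaced by a dense open subset.

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item If a germ is centered at $x$ or at a generization of $x$, then its monodromy embeds in $M_x$.
\item Let $\cY$ be a compactification of a variety $U'$ over $U$, and let $f:\cW\to\cX$ be a morphism on an open subset $\cW\subset\cY$ which agrees generically with $U'\to U$. Then $f^{-1}(\cX^\circ)\subset\cY^\circ$.
\item If moreover $\cW=\cY$ and $f$ is the quotient by a finite group, then $f(\cY^\circ)\subset\cX^\circ$.
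\item If the monodromy group of $\cL$ on each component of $U$ is torsion-free, then $\cL$ extends to $\cX^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, the germ lifts to $\Spec\cO^{\sh}_{\cX,x}$, because $R$ is strictly henselian. Its generic point lands in $U\times_\cX\Spec\cO^{\sh}_{\cX,x}$. This scheme is normal and integral, so the monodromy group of $\cL$ on it is $M_x$. Part 2 is part 1 applied to the germs $\Spec\cO^{\sh}_{\cY,y}\to\cX$.

For part 3, $\cO^{\sh}_{\cY,y}$ is a finite extension of $\cO^{\sh}_{\cX,f(y)}$, so $M_y$ has finite index in $M_{f(y)}$. Since $f$ is an open map, the claim follows.

For part 4, we have $M_x=1$ for every $x\in\cX^\circ$. The normalization of a component of $\cX^\circ$ in the cover given by a finite quotient of the monodromy group therefore splits over every $\cO^{\sh}_{\cX,x}$, and so is \'etale. Hence the monodromy representation factors through the fundamental group of that component.
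\end{proof}

\subsection{Normal crossings}

We use de Jong's theorem in the following form \cite[Theorem 8.2]{dJ}; see also \cite[Theorem 2.4]{IT}.

\begin{theorem}[de Jong]\label{dJ}
Let $\cX$ be an integral scheme, flat and projective over $\Z[1/\ell]$, and let $B\subsetneq\cX$ be closed. There exist a regular integral scheme $\cY$, projective over $\Z[1/\ell]$, a generically finite surjection $\cY\to\cX$, and a strict normal crossings divisor $D\subset\cY$ containing the preimage of $B$.
\end{theorem}

Along a stratum of such a divisor, finiteness of monodromy is detected by monomials.

\begin{lemma}\label{kummer}
Let $\cY$ be a regular integral noetherian $\Z[1/\ell]$-scheme and $Z\subset\cY$ an irreducible closed subset. Let $t_1,\dots,t_r$ be functions on $\cY$ which form part of a regular system of parameters at every point of $Z$. Let $\cL$ be a local system on $\cY[1/t_1\cdots t_r]$ whose monodromy group $M$ is torsion-free and pro-$\ell$.

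Then there are Laurent monomials $u_1,\dots,u_s$ in the $t_i$ such that a germ $\Spec R\to\cY$ centered in $Z$ has finite monodromy if and only if $u_1,\dots,u_s\in R^\times$.
\end{lemma}

\begin{proof}
Let $y\in Z$, and fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$ over $\cO^{\sh}_{\cY,y}$. Write $\kappa_u$ for the $\Z_\ell$-valued Kummer character given by the $\ell$-power roots of an element $u$, so that $\kappa_{uu'}=\kappa_u+\kappa_{u'}$. By Abhyankar's lemma \cite[XIII, 5.3]{SGA1}, the characters $\kappa_{t_i}$ identify the maximal pro-$\ell$ quotient of $\pi_1(\Spec\cO^{\sh}_{\cY,y}[1/t_1\cdots t_r])$ with $\Z_\ell^r$. So this fundamental group acts on $\cL$ by
\[
\sigma\longmapsto\prod_i\gamma_i^{\kappa_{t_i}(\sigma)}
\]
for unique commuting elements $\gamma_i\in M$. The relation lattice $\Lambda=\{a\in\Z^r:\prod\gamma_i^{a_i}=1\}$ does not depend on the base point or on the trivialization of $\Z_\ell(1)$. It does not depend on $y$ either: if $\eta$ is the generic point of $Z$, then pulling back along a map $\cO^{\sh}_{\cY,y}\to\cO^{\sh}_{\cY,\eta}$ over $\cY$ shows that the same $\gamma_i$ serve for $\eta$.

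The group $\Z^r/\Lambda$ embeds in $M$, so it is free. Fix a basis of it, let $(a_{i1},\dots,a_{is})$ be the coordinates of the image of the $i$th standard vector, and put
\[
u_j=\prod_i t_i^{a_{ij}}.
\]
If $\delta_1,\dots,\delta_s\in M$ are the images of the basis vectors, then $\gamma_i=\prod_j\delta_j^{a_{ij}}$. A germ $\Spec R\to\cY$ centered at $y$ lifts to $\Spec\cO^{\sh}_{\cY,y}$, so the absolute Galois group of $\Frac R$ acts by
\[
\sigma\longmapsto\prod_j\delta_j^{\kappa_{u_j}(\sigma)}.
\]

If all the $u_j$ are units of $R$, then their $\ell$-power roots lie in $R$, and this action is trivial. Otherwise, since $R$ is normal, there is a height one prime whose valuation $w$ is nonzero on some $u_j$. The inertia group at $w$ contains an element $\sigma$ with $\kappa_u(\sigma)=w(u)$ for all $u\in(\Frac R)^\times$. It acts by $\prod_j\delta_j^{w(u_j)}$, which has infinite order because the $\delta_j$ are a basis of a free abelian group.
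\end{proof}

\subsection{Shimura varieties}\label{shimura}

We recall what we need from \cite[\S\S5, 12, 13]{Milne}. Write $S_K=S_K(G,X)$ and $S_\infty=\varprojlim_K S_K$. The complex points of these $E$-schemes are classes $[x,a]$ with $x\in X$ and $a\in G(\A_f)$. The components of $S_K(\bC)$ have the form $\Gamma\backslash X^+$, where $X^+$ is a Hermitian symmetric domain and $\Gamma\subset G^{\ad}(\Q)$.

When the groups $\Gamma$ are torsion-free, for instance when $K$ is neat, $S_K$ is smooth and carries the local system $V_\ell$ attached to the cover $S_\infty\to S_K$ and the representation $K\to\GL(V\otimes\Q_\ell)$. On $\Gamma\backslash X^+$ it is given by the faithful action of $\Gamma$ on $V$. For other $K$, it is a local system only in the orbifold sense, and its monodromy has torsion. In all cases, a local point is potentially unramified if and only if one (equivalently, every) lift to a neat level is.

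Call $K$ \emph{small} if it is neat and its image in $\GL(V\otimes\Q_\ell)$ is torsion-free and pro-$\ell$. This holds if $K$ is neat and acts trivially on some lattice modulo $\ell^2$, and it passes to conjugates and open subgroups. We use three standard facts.
\begin{itemize}
\item[(S1)] For $K$ neat, $g\in G(\A_f)$ and $K'\subset gKg^{-1}$, the Hecke map $T_g:S_{K'}\to S_K$, $[x,a]\mapsto[x,ag]$, is defined over $E$, and $T_g^*V_\ell\cong V_\ell$.
\item[(S2)] For each $x\in X$, the points $[x,a]$ with $a\in G(\A_f)$ are Zariski dense in $S_K$. This follows from the density of $G(\Q)$ in $G(\R)$.
\item[(S3)] Every component of $S_K$ contains a CM point, and CM points are potentially unramified at all finite places $w\nmid\ell$. Indeed, the Galois action above a CM point is given by a reciprocity map which comes from a morphism of tori, and so sends units at $w$ to ad\`eles with trivial $\ell$-component.
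\end{itemize}

\begin{lemma}\label{fiber}
If $K$ is small and $\cX$ is any compactification of $S_K$, then the generic fiber of $\cX^\circ$ is $S_K$.
\end{lemma}

\begin{proof}
Let $U$ be a component of $S_K$, with field of constants $E'$, and let $P\in U(L)$ be a CM point over a number field $L$. For a suitable multiple $N$ of $\ell$, there is an open subset $\cU\subset\cX$ with generic fiber $U$ which is smooth with irreducible fibers over $\cO_{E'}[1/N]$, and such that $P\in\cU(\cO_L[1/N])$. Localize $\cU$ at any nonzero prime of $\cO_{E'}[1/N]$, and apply Lemma \ref{kummer} with $Z$ the special fiber, $r=1$, and $t_1$ a uniformizer. By (S3), $P$ gives a germ centered in $Z$ with finite monodromy. As $t_1$ is not a unit on this germ, all the monomials $u_j$ equal $1$. So $M_y$ is finite for all $y\in Z$. Also $M_y=1$ for $y\in U$. Hence $U\subset\cU\subset\cX^\circ$.

The other inclusion is a case of Griffiths' extension theorem \cite[Theorem 9.5]{Gri}, which can be seen directly. Suppose it fails. Normalizing a curve through a missing point, we find a holomorphic map $\phi$ from the disc $\Delta$ to $(\cX^\circ\otimes_{\cO_E}\bC)(\bC)$ which sends the punctured disc $\Delta^*$ into some $\Gamma\backslash X^+$, with $\phi(0)\notin S_K(\bC)$. By Lemma \ref{local}(4), $V_\ell$ has trivial monodromy on $\Delta^*$. Since $\Gamma$ acts faithfully on $V$, the map $\phi|_{\Delta^*}$ lifts to $X^+$. In the Harish-Chandra realization, $X^+$ is a bounded convex domain \cite{Wolf}. By boundedness the lift extends holomorphically over $0$. Its value there is its average over a circle, which lies in $X^+$ by convexity. Thus $\phi(0)\in\Gamma\backslash X^+$, a contradiction.
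\end{proof}

\section{Proof of Theorem \ref{main}}

Let $U$ be a variety with a local system $\cL$, and let $\cX$ be a compactification. By Lemma \ref{local}(1), a local point which reduces into $\cX^\circ$ is potentially unramified. We want the converse.

\begin{definition}
The compactification $\cX$ is \emph{adapted} if every potentially unramified local point of $U$ reduces into $\cX^\circ$. The variety $U$ is \emph{adaptable} if it has an adapted compactification.
\end{definition}

\begin{lemma}\label{formal}\leavevmode
\begin{enumerate}
\item If $U$ is adaptable, then so is every variety $U'$ over $U$.
\item If $U$ is adaptable and a finite group $H$ acts on $U$, then the action extends to some adapted compactification.
\item If $U'\to U$ is a finite \'etale Galois cover and $U'$ is adaptable, then so is $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX$ be an adapted compactification of $U$. By Lemma \ref{local}(2), a compactification of $U'$ is adapted as soon as $U'\to U$ extends to a morphism from it to $\cX$. For part 1, take any compactification $\cX'$ of $U'$, and normalize the closure of the graph of $U'\to U$ in $\cX'\times\cX$. For part 2, normalize the closure of the image of $U$ in $\prod_{h\in H}\cX$ under $u\mapsto(hu)_h$. The group $H$ acts on this by permuting the factors, and the projection to the factor $h=1$ extends the identity of $U$.

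For part 3, let $H$ be the Galois group, and let $\cY$ be an $H$-equivariant adapted compactification of $U'$. Then $\cY/H$ is a compactification of $U$. A potentially unramified local point of $U$ lifts, after a finite extension, to one of $U'$. The lift reduces into $\cY^\circ$, so the original point reduces into $(\cY/H)^\circ$ by Lemma \ref{local}(3).
\end{proof}

\begin{lemma}\label{glue}
If $U$ is a union of adaptable open subsets $U_1,\dots,U_m$, then $U$ is adaptable.
\end{lemma}

\begin{proof}
We may assume that $U$ is connected and the $U_i$ are nonempty. Let $\cX$ be any compactification of $U$, and let $\cX_i$ be an adapted compactification of $U_i$. Embed $\cX_i$ in a projective space, write the birational map $\cX\dashrightarrow\cX_i$ as $(f_0:\dots:f_n)$ with rational functions $f_k$, and let $J_i=\sum_k f_k\cO_\cX$. This fractional ideal is invertible at the points of $U_i$. Let $B_i$ be the ideal of the closure of $U\setminus U_i$ in $\cX$, and define coherent ideals of $\cO_\cX$ by
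\[
I_i=J_i\cdot(\cO_\cX:J_i)\cdot B_i,\qquad I=I_1+\dots+I_m.
\]
The zero locus of $I_i$ meets $U$ in exactly $U\setminus U_i$. So $I$ is the unit ideal along $U$, and the normalized blowup $\cY$ of $\cX$ along $I$ is a compactification of $U$. We claim that it is adapted.

Let $\cW_i\subset\cY$ be the open set on which $I_i\cO_\cY=I\cO_\cY$. Then $\cW_i\cap U=U_i$. The $\cW_i$ cover $\cY$, since a principal ideal of a local ring which is a finite sum of ideals equals one of them. On $\cW_i$ the ideal $I_i\cO_\cY$ is invertible, and hence so is its factor $J_i\cO_\cY$. The rational map to $\cX_i$ is therefore a morphism $\cW_i\to\cX_i$.

Now let $Q\in U(F)$ be potentially unramified, and choose $i$ such that its reduction $y\in\cY$ lies in $\cW_i$. Then all of $\Spec\cO_F$ maps into $\cW_i$, so $Q\in U_i(F)$. As $\cX_i$ is adapted, the image of $y$ lies in $\cX_i^\circ$. Hence $y\in\cY^\circ$ by Lemma \ref{local}(2).
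\end{proof}

From now on the local system is $V_\ell$.

\begin{proposition}\label{generic}
If $K$ is small, then $S_K$ has a dense open subset which is adaptable.
\end{proposition}

\begin{proof}
Let $U$ be a component of $S_K$, with compactification $\cX$. By Lemmas \ref{fiber} and \ref{local}(4), $\cX^\circ$ has generic fiber $U$, and $V_\ell$ extends to it. Apply Theorem \ref{dJ} with $B=\cX\setminus\cX^\circ$ to obtain $\cY$ and $D$. Then $V_\ell$ pulls back to a local system on $\cY\setminus D$ with torsion-free pro-$\ell$ monodromy.

Every point $\eta\in\cY$ has an open neighborhood on which $D$ is given by $t_1\cdots t_r=0$, where the $t_i$ are equations for the components of $D$ through $\eta$ (possibly $r=0$). Lemma \ref{kummer} applies to the closure $Z$ of $\eta$ in this neighborhood, and gives nonzero rational functions $u_{Z,j}$ on $\cY$. By noetherian induction, finitely many of these locally closed sets $Z$ cover $\cY$. Fix such a cover, and let $n$ be the total number of functions $u_{Z,j}$. Choose a dense open subset $U'\subset(\cY\setminus D)_\Q$ on which they are all units, and let $\cY'$ be the normalization of the closure of their graph
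\[
U'\longrightarrow\cY\times(\bP^1)^n.
\]
This is a compactification of $U'$, on which each $u_{Z,j}$ is a morphism to $\bP^1$. Consider the constructible set
\[
\Sigma=\bigcup_Z\big\{y\in\cY' : y\text{ lies over }Z,\text{ and }u_{Z,j}(y)\neq0,\infty\text{ for all }j\big\}.
\]
By Lemma \ref{kummer}, a germ on $\cY'$ has finite monodromy if and only if its center lies in $\Sigma$. Applied to strict henselizations, this says that $\Sigma=\{y:M_y\text{ is finite}\}$. So $\Sigma$ is stable under generization by Lemma \ref{local}(1). It is therefore open, and equals $(\cY')^\circ$. Applied to local points, the same equivalence now says that $\cY'$ is adapted.

Finally, $U'\to U$ is dominant and generically finite. A Galois closure of its function field extension spreads out to a finite \'etale Galois cover $U''\to U_0$ of a dense open subset $U_0\subset U$, together with a map $U''\to U'$ over $U$. By parts 1 and 3 of Lemma \ref{formal}, $U''$ and $U_0$ are adaptable.
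\end{proof}

\begin{proposition}\label{hecke}
Every compact open subgroup $K\subset G(\A_f)$ has a small open normal subgroup $K'$ such that $S_{K'}$ is adaptable.
\end{proposition}

\begin{proof}
Fix a small $K_0$ and an adaptable dense open subset $U\subset S_{K_0}$. Consider the maps $T_g:S_\infty\to S_{K_0}$ for $g\in G(\A_f)$. By (S2), every complex point $[x,a]$ of $S_\infty$ is sent into $U$ by some $T_g$. Every point of $S_\infty$ underlies a complex point, as its residue field is countable. So the open sets $T_g^{-1}(U)$ cover $S_\infty$. Since $S_\infty$ is affine over $S_{K_0}$ it is quasicompact, and finitely many elements $g_1,\dots,g_m$ suffice.

Let $K'$ be an open normal subgroup of $K$ contained in every $g_iK_0g_i^{-1}$. It is small, and each $T_{g_i}$ factors through the surjection $S_\infty\to S_{K'}$. Thus $S_{K'}$ is covered by the preimages of $U$ under the maps $T_{g_i}:S_{K'}\to S_{K_0}$. These preimages are adaptable by (S1) and Lemma \ref{formal}(1), and we conclude by Lemma \ref{glue}.
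\end{proof}

We can now prove Theorem \ref{main}. Take $K'\subset K$ as in Proposition \ref{hecke} and put $H=K/K'$, so that $S=S_{K'}/H$. By Lemma \ref{formal}(2), $S_{K'}$ has an $H$-equivariant adapted compactification $\cY$. The open set $\cY^\circ$ is $H$-stable by (S1), and its generic fiber is $S_{K'}$ by Lemma \ref{fiber}. Therefore
\[
\cS:=\cY^\circ/H\subset\cY/H
\]
is a normal quasiprojective integral model of $S$ over $\cO_E$.

Let $v\nmid\ell$ and $Q\in S(\ol E_v)$, and choose a lift $Q'\in S_{K'}(\ol E_v)$. Then $Q\in S_v^{\pun}$ if and only if $Q'$ is potentially unramified. Since $\cY$ is adapted, this holds if and only if $Q'$ reduces into $\cY^\circ$. Since $\cY^\circ$ is the full preimage of $\cS$ in $\cY$, this holds if and only if $Q\in\cS(\cO_{\ol E_v})$.

If $V_\ell$ has torsion-free monodromy on $S$, then $\cS\subset(\cY/H)^\circ$ by Lemma \ref{local}(3). By Lemma \ref{local}(4), $V_\ell$ extends to $\cS$, and so does every $\Z_\ell$-lattice in it. \qed

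\section{Proof of Theorem \ref{CM}}

Let $\cS_2$ over $\cO_E[1/2]$ and $\cS_3$ over $\cO_E[1/3]$ be the models constructed above for $\ell=2$ and $\ell=3$. The identity of $S$ spreads out to an isomorphism $\cS_2[1/2N]\cong\cS_3[1/2N]$ for some odd multiple $N$ of $3$. Glue $\cS_2$ and $\cS_3[1/N]$ along it. Since $\Spec\cO_E[1/2]$ and $\Spec\cO_E[1/N]$ cover $\Spec\cO_E$, the result is an integral model $\cS$ over $\cO_E$. By (S3) and Theorem \ref{main}, a CM point is integral on $\cS_2$ at every finite place not above $2$, and on $\cS_3$ at every place above $2$. It therefore lies in $\cS(\ol\Z)$. \qed

\end{document}
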